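\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\gE}{g_\mathrm{E}}
\newcommand{\mE}{m_\mathrm{E}}
\newcommand{\CF}{C_\mathrm{F}}
\newcommand{\CA}{C_\mathrm{A}}
\newcommand{\order}[1]{\mathcal{O}(#1)}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\qq}{\mathbf{q}}

\begin{document}

\begin{center}
{\Large\bf Mesonic screening masses in hot QCD to order $g^3$\\[3pt]
and their spin splittings to order $g^5$}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the flavor non-singlet mesonic screening masses of high-temperature QCD to order $g^3$, one order beyond the known result, in the static and the first non-static Matsubara sector. The new term has been regarded as non-perturbative, but we show that it is fixed by the electric scale alone. For three massless flavors the lowest static mass is $m/2\pi T=1+0.03274\,g^2-0.0037\,g^3$. We also find that the published $\order{g^4}$ splitting between the vector and pseudoscalar masses is incomplete. The exchange of a non-static gluon doubles it, and makes the vector and tensor masses equal at that order. Including the next correction, $(m_V-m_P)/2\pi T=0.00475\,g^4+0.0001\,g^5$. The new terms account for much of the difference between perturbation theory and lattice data at $T\sim100$~GeV.
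\end{abstract}

\section{Introduction}

A quark-gluon plasma responds to a localized perturbation only over a finite distance. The inverse distances, or screening masses, can be measured accurately on the lattice. At high temperature they can also be computed using dimensional reduction \cite{DR}, which separates the hard, electric and magnetic scales $\pi T$, $gT$ and $g^2T$. The last of these is non-perturbative \cite{Linde}, so for each observable one has to find the order at which it enters.

Mesonic screening states are bound states of two heavy particles in 2+1 dimensions \cite{early}, described by the effective theory of Huang and Lissia \cite{HL}. Their $\order{g^2}$ mass correction was computed by Laine and Veps\"al\"ainen \cite{LV} and extended to finite density by Veps\"al\"ainen \cite{V,thesis}. Brandt et al.\ \cite{BFLM} treated the non-static sectors. They identified the potential there with the collision kernel of jet quenching, whose one-loop correction is due to Caron-Huot \cite{CH}. The static sector has a different potential, which to our knowledge has been computed only at tree level. More recently, the $\order{g^4}$ vector--pseudoscalar splitting caused by static gluon exchange was evaluated in \cite{Ce,Bala}.

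Lattice results now extend to $T=165$~GeV \cite{DB,proc,lat}, and they differ clearly from these predictions. The lowest static masses lie below the $\order{g^2}$ result, the others lie above it, and the splitting is almost three times the predicted one. It has been argued that perturbation theory cannot go further, because the string tension would enter the masses at $\order{g^3}$ and the splitting at $\order{g^5}$ \cite{Ce,proc}.

In this paper we show that the magnetic scale enters one order later in both cases, and we compute the two terms in question. We also complete the $\order{g^4}$ splitting by a contribution that is absent from \cite{Ce,Bala}. The paper is organized as follows. Section \ref{sec:eft} sets up the effective theory and its power counting. The $\order{g^3}$ masses are derived in section \ref{sec:mass} and the spin splittings in section \ref{sec:spin}. We give numerical values in section \ref{sec:num}, compare with the lattice in section \ref{sec:comp}, and conclude in section \ref{sec:end}.

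\section{Effective theory and power counting}
\label{sec:eft}

We consider SU($N_c$) gauge theory with $N_F$ massless quarks. Flavor non-singlet bilinears $\bar\psi\Gamma\psi$ are projected to Matsubara frequency $2\pi nT$, with $n=0$ or $1$. Their correlators decay as $e^{-mz}$, and we treat $z=x_3$ as the time coordinate. The lightest states contain a quark and an antiquark, labelled $j=1,2$, with frequencies $s_jp_0$, where $p_0=\pi T$ and $s_j=\pm1$. The two sectors are distinguished by
\begin{equation}
 \eta\equiv s_1s_2=-1\quad(n=0),\qquad \eta=+1\quad(n=1).
\end{equation}

The static gluons are described by EQCD, a three-dimensional gauge theory with an adjoint scalar $A_0$. Its coupling and scalar mass are
\begin{equation}
 \gE^2=g^2T,\qquad \mE=\hat m\,gT,\qquad \hat m^2=\frac{N_c}{3}+\frac{N_F}{6}.
\end{equation}
The pair evolves in $z$ with the Hamiltonian \cite{HL,LV,BFLM}
\begin{equation}
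 H=H_\mathrm{EQCD}+\sum_{j=1,2}\left[M-s_j\gE A_0^aT_j^a
 -\frac{\mathbf D_j^2+\sigma_j\gE B^aT_j^a}{2p_0}\right]+\order{p_0^{-2}},
 \label{eq:H}
\end{equation}
where $M=p_0+g^2\CF T^2/8p_0$ and $B=F_{12}$. The matrices $T_j^a$ are the color generators of particle $j$, and $\sigma_j/2$ is its spin in the transverse plane. In a color singlet $T_1\cdot T_2=-\CF$, and in an adjoint state $T_1\cdot T_2=\CA/2-\CF$. The $\order{p_0^{-2}}$ terms include four-quark operators. All parameters come from the hard scale, so their corrections are of relative order $g^2$.

At leading order one obtains \cite{LV,BFLM}, with $x=\mE r$,
\begin{equation}
 \Big[-\frac1\rho\nabla_x^2+v_\eta(x)\Big]\psi=\hat E\psi,\qquad
 v_\eta=\ln\frac x2+\gamma_E+\eta K_0(x),\qquad \rho=\frac{\CF}{2\hat m^2},
 \label{eq:schr}
\end{equation}
and $m=2M+\gE^2\CF\hat E/2\pi$. We normalize the radial function by $\int x\,\dd x\,\psi^2=1$ and write $\langle\cdots\rangle$ for averages in this state. The size of the state is $r\sim1/gT$.

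Consider first the corrections from momenta of order $gT$. They are perturbative, with the expansion parameter
\begin{equation}
 \lambda\equiv\frac{\gE^2\CA}{4\pi\mE}=\frac{g\,\CA}{4\pi\hat m}.
\end{equation}
By dimensional analysis, a term in the two-body Hamiltonian proportional to $\gE^{2\alpha}p_0^{-\beta}$ is of size $g^{1+\alpha+\beta}T$. At order $g^3$ we therefore need $\alpha+\beta=2$. The free dispersion relation has no term with $\beta=2$. This leaves the one-loop static potential, $(\alpha,\beta)=(2,0)$, and the first recoil correction, $(1,1)$.

Consider next the magnetic scale. The pair and its cloud of $A_0$ quanta form a color singlet much smaller than $1/\gE^2$, so the multipole expansion applies. For the three-dimensional static potential this expansion was worked out by Pineda and Stahlhofen \cite{PS}. The leading couplings to long-wavelength fields are the dipoles $\rr\cdot\gE\mathbf E$, with $E_i\propto F_{i3}$, and $\sigma_j\gE B/p_0$. They turn the singlet into an adjoint state, and must therefore act at least twice. The field correlators and the energy denominators then involve only the scale $\gE^2$. The resulting changes in the mass, in the wave function at the origin and in the spin-spin energy are
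\begin{equation}
 \delta m\sim r^2\gE^6\sim g^4T,\qquad
 \frac{\delta\psi(0)}{\psi(0)}\sim r^2\gE^4\sim g^2,\qquad
 \delta m_{\sigma\sigma}\sim\frac{\gE^6}{p_0^2}\sim g^6T.
 \label{eq:US}
\end{equation}
Here and below, such estimates hold up to powers of $\ln g$.

The string tension does not change this counting. It describes the potential at $r\gtrsim1/\gE^2$, that is, at $x\gtrsim1/g$. Since $\psi$ decays at least exponentially in $x$, the weight of this region is smaller than any power of $g$. There is a term $\gE^4r$ at $r\ll1/\gE^2$ as well, but its coefficient is perturbative \cite{Schroder,PS}, and it is included below.

\section{Screening masses at order $g^3$}
\label{sec:mass}

\subsection{The potential at one loop}

For $p_0\to\infty$ each particle becomes a straight Wilson line,
\begin{equation}
 \mathcal P\exp\int\dd z\;\gE\,(iA_3^a+s_jA_0^a)\,T_j^a .
 \label{eq:line}
\end{equation}
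We use Feynman gauge and dimensional regularization, and define
\begin{equation}
 G(k)=\frac1{k^2},\qquad D(k)=\frac1{k^2+\mE^2},\qquad G_\eta=G-\eta D .
\end{equation}
A propagator joining the two lines gives $G_\eta$, and one with both ends on the same line gives $G_+$. By non-abelian exponentiation \cite{exp}, the singlet potential to order $\gE^4$ is
\begin{equation}
 V_\eta(r)=\gE^2\CF\int\!\frac{\dd^2q}{(2\pi)^2}
 \Big\{G_++\gE^2\CA\,\mathcal C_+-e^{i\qq\cdot\rr}\big[G_\eta+\gE^2\CA\,\mathcal C_\eta\big]\Big\},
 \label{eq:V}
\end{equation}
where $\mathcal C_\eta(q)$ is the one-loop exchange kernel at $q_3=0$.

The $r$-independent part of Eq.~(\ref{eq:V}) contains the two-loop self-energies of the lines, which contribute to the mass. They need no separate computation. Graphs attached to a single line are even in $s_j$, and thus independent of $\eta$. For $\eta=+1$ and $r=0$ the two lines cancel exactly, so $V_+(0)=0$. This fixes the constant in both sectors.

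The kernel will be expressed through the bubble integrals with $i$ massive lines,
\begin{equation}
 B_0=\frac1{8q},\qquad B_i=\frac1{4\pi q}\arctan\frac{q}{i\,\mE}\quad(i=1,2).
\end{equation}
There are three classes of graphs.

\emph{Self-energies.} These are the standard EQCD results, given for example in Eqs.~(11) and (12) of \cite{CH}:
\begin{align}
 \frac{\delta G}{G}&=\gE^2\CA\Big[\frac74B_0+\frac{\mE}{8\pi q^2}-\frac{q^2+4\mE^2}{4q^2}B_2\Big],
 \label{eq:dG}\\
 \frac{\delta D}{D}&=\gE^2\CA\Big[\frac{\mE}{4\pi}+2(q^2-\mE^2)B_1\Big]D .
\end{align}

\emph{Cubic vertex.} One formula covers both gluons and scalars if we let $\mu,\nu=0,\dots,3$ and keep all momenta spatial. In a weak external field $a_\mu$ of momentum $q=l+k$, the correlator of $A^b_\mu(l)$ and $A^c_\nu(k)$ equals two free propagators times
\begin{equation}
 \gE f^{ebc}\big[-i(l-k)\cdot a^e\,\delta_{\mu\nu}+i(l_\mu a^e_\nu-k_\nu a^e_\mu)-2f^e_{\mu\nu}\big],
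 \qquad f_{\mu\nu}=i(q_\mu a_\nu-q_\nu a_\mu).
 \label{eq:cubic}
\end{equation}
Attach both fields to the same line, at $z$ and $z'$. Path ordering gives $\frac i2\,\mathrm{sgn}(z-z')f^{bcd}T^d$, which becomes $f^{bcd}T^d/k_3$ after the $z'$ integration. Now use $l_3=-k_3$. The pair $(\mu\nu)=(33)$ gives zero. The pair $(00)$, with its symmetry factor $\frac12$, multiplies the coupling to $a_3$ by $1+\gE^2\CA B_2$. The pair $(30)$ multiplies the coupling to $a_0$ by $1+\gE^2\CA B_1$. The two lines together contribute
\begin{equation}
 \mathcal C_\eta^\mathrm{vertex}=2B_2\,G-2\eta B_1D .
\end{equation}

\emph{Crossed propagators.} These graphs enter the exponent with the relative color factor $-\CA/2$. Integrating over the positions of the vertices gives the Fourier transform of $|z|/2$, which is the finite part of $-1/k_3^2$. The result is
\begin{equation}
 \mathcal C_\eta^\mathrm{crossed}=\int_k\frac1{k_3^2}\Big[\frac12G_\eta(k)G_\eta(q-k)-G_+(k)G_\eta(q)\Big],
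 \qquad \int_k\equiv\int\!\frac{\dd^3k}{(2\pi)^3}.
 \label{eq:crossed}
\end{equation}
The first term is the crossed ladder. In the second, a propagator on one line spans the exchange vertex, so it contains $G_+$ in both sectors. The infrared singularities at $k\to0$ and $k\to q$ cancel between the two terms for either $\eta$. A partial integration in $k_3$ replaces $1/k_3^2$ by $2\sum\partial/\partial m^2$, summed over the propagators. The purely massless integrals then vanish, and
\begin{gather}
 \int_k\frac{D(k)}{k_3^2}=-\frac1{4\pi\mE},\qquad
 \int_k\frac{D(k)D(q-k)}{k_3^2}=-\frac1{2\pi\mE(q^2+4\mE^2)},\nonumber\\
 \int_k\frac{G(k)D(q-k)}{k_3^2}=-\frac{D(q)}{4\pi\mE}+\frac{\mE D(q)^2}{2\pi}.
 \label{eq:ints}
\end{gather}

We add the three classes, measure $q$ in units of $\mE$, and write $4\pi\mE^3\,\mathcal C_\eta=c_\eta=c_e+\eta c_o$. This gives
\begin{align}
 c_e&=\frac{7\pi}{8q^3}+\frac1{2q^4}+\frac{7q^2-4}{4q^5}\arctan\frac q2-\frac1{q^2}-\frac1{q^2+4},\\
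 c_o&=\frac2{q^2+1}-\frac{3+4q\arctan q}{(q^2+1)^2}.
\end{align}
The potential is therefore
\begin{equation}
 V_\eta=\frac{\gE^2\CF}{2\pi}\big[v_\eta(x)+\lambda W_\eta(x)\big],\qquad
 W_\eta(x)=\int_0^\infty q\,\dd q\,\big[c_+(q)-J_0(qx)\,c_\eta(q)\big].
 \label{eq:W}
\end{equation}
The integral converges at small $q$ because $c_o$ is regular and $1-J_0\sim q^2$. It converges at large $q$ because $c_+\to-\pi/4q^3$ and $c_-\to-4/q^2$.

To go to coordinate space we use $q^{-1}\arctan(q/a)=\int_a^\infty\dd t/(q^2+t^2)$, which gives
\begin{equation}
 c_e=\frac{7\pi}{8q^3}-\frac1{12q^2}-\frac1{q^2+4}
 -\int_2^\infty\!\frac{\dd t}{q^2+t^2}\Big(\frac7{4t^2}+\frac1{t^4}\Big).
\end{equation}
Then $W_\eta=W_e-\eta W_o$, with
\begin{align}
 W_e&=\frac{7\pi}8x-\frac1{12}\Big(\ln\frac x2+\gamma_E\Big)+K_0(2x)
 +\int_2^\infty\!\dd t\,\Big(\frac7{4t^2}+\frac1{t^4}\Big)K_0(tx)+\kappa,\\
 W_o&=2K_0(x)-\frac32xK_1(x)-4Y(x),\qquad
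 Y(x)=\int_0^\infty\!\dd q\,J_0(qx)\frac{q^2\arctan q}{(q^2+1)^2}.
\end{align}
Since $Y(0)=\pi^2/16+1/4$, the condition $W_+(0)=0$ gives
\begin{equation}
 \kappa=\frac{23}{12}\ln2-\frac{29}{18}-\frac{\pi^2}4 .
\end{equation}

The result can be checked in three ways. First, $c_+$ agrees with the collision kernel in Eq.~(20) of \cite{CH}, whose organization of the graphs we have followed. Second, the slope at large $x$ is $7\gE^4\CF\CA/64\pi$, the known one-loop value in pure gauge theory \cite{Schroder}.

The third check tests the static sector, where we find $W_-\to-4\ln x$ at small $x$. At $r=0$ the pair couples to $A_0$ through $\pm\gE(T_1-T_2)$, which does not annihilate the singlet. (A similar coupling occurs in supersymmetric gauge theory \cite{Pineda}.) The pair is thus in an adjoint state, accompanied by one scalar, with probability
\begin{equation}
 P=4\gE^2\CF\int\!\frac{\dd^2k}{(2\pi)^2}\frac1{2\omega_k^3}=\frac{4\CF}{\CA}\lambda,
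 \qquad\omega_k^2=k^2+\mE^2 .
 \label{eq:P}
\end{equation}
At short distances the adjoint potential exceeds the singlet one by $-(\gE^2\CA/2\pi)\ln x$. Multiplying this by $P$ reproduces the logarithm.

\subsection{The recoil correction}

Let $|N\rangle$ be the eigenstates of the static Hamiltonian at fixed quark positions, with energies $E_N$. We project the kinetic term of Eq.~(\ref{eq:H}) on the ground state, as in \cite{BPSV}. The diagonal connection vanishes by invariance under $z\to-z$. What remains is the free kinetic energy and
\begin{equation}
 \delta V=\frac1{2p_0}\sum_j\sum_{N\neq0}\frac{|\langle N|\mathbf F_j|0\rangle|^2}{(E_N-E_0)^2},
 \qquad \mathbf F_j=\gE(\mathbf E+s_j\mathbf DA_0)^aT_j^a .
\end{equation}
The spin term does not contribute, since $B$ is odd under reflection in the axis through the two particles.

At order $\gE^2$ the state $|N\rangle$ contains one gluon or one scalar, emitted and absorbed by the same particle. The result depends neither on $r$ nor on $\eta$:
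\begin{equation}
 \delta V=\frac{\gE^2\CF}{p_0}\int\!\frac{\dd^2k}{(2\pi)^2}
 \Big[\frac1{2k}+\frac{k^2}{2\omega_k^3}\Big]=-\frac{\gE^2\CF\mE}{2\pi p_0}.
 \label{eq:recoil}
\end{equation}
This equals $2\times\delta m_\infty^2/2p_0$, where $\delta m_\infty^2=-\gE^2\CF\mE/2\pi$ is the $\order g$ correction to the asymptotic quark mass found in \cite{CHmass}.

\subsection{The result}

Treating Eqs.~(\ref{eq:W}) and (\ref{eq:recoil}) in first-order perturbation theory, we obtain
\begin{equation}
 m=2\pi T+\frac{g^2T\CF}{2\pi}\Big(\frac12+\hat E\Big)
 +\frac{g^3T\CF}{8\pi^2\hat m}\Big(\CA\langle W_\eta\rangle-4\hat m^2\Big)+\order{g^4T}.
 \label{eq:main}
\end{equation}
This holds for any $N_c$ and $N_F$, and for each fixed level of Eq.~(\ref{eq:schr}). The new coefficient is independent of spin. It is also independent of the renormalization scheme, since a change of scheme first affects order $g^4$.

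The static result extends to chemical potentials $\mu_j\lesssim\pi T$. One takes $M$, $\mE$ and the complex $\rho$ from \cite{V}, and replaces $1/p_0$ in Eq.~(\ref{eq:recoil}) by $\frac12\sum_j(\pi T-i\mu_j)^{-1}$. Averages are then taken with $\psi^2$ rather than $|\psi|^2$. The additional operator $\gE^3(\mu/T)\,\mathrm{Tr}A_0^3$ contributes at most $\gE^6\mu/T\mE^2\sim g^4\mu$.

\section{Spin splittings in the static sector}
\label{sec:spin}

The static S-wave states are created by the operators
\begin{equation}
 P:\ \Gamma=\gamma_5,\,1;\qquad V:\ \Gamma=\gamma_i,\,\gamma_i\gamma_5\quad(i=1,2);\qquad
 T:\ \Gamma=\gamma_0\gamma_3,\,\gamma_1\gamma_2 .
\end{equation}
We have $\sigma_1\sigma_2=+1$ for $V$ and $\sigma_1\sigma_2=-1$ for $P$ and $T$. Terms linear in the spins have no S-wave expectation value, by reflection symmetry.

\subsection{Order $g^4$}

The propagator of $B$ is $1-k_3^2/k^2$, so static gluon exchange gives the contact potential $\sigma_1\sigma_2\,\gE^2\CF\,\delta^2(\rr)/4p_0^2$. It shifts the masses by $\sigma_1\sigma_2u/2$, where
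\begin{equation}
 u=\frac{\gE^2\CF}{2p_0^2}\,\frac{\mE^2\psi(0)^2}{2\pi}
 =2\pi T\,\frac{\CF\hat m^2\psi(0)^2}{8\pi^4}\,g^4 .
\end{equation}
Taken alone, this gives $m_V-m_P=u$, which is the result of \cite{Ce}.

There is a second contribution of the same order. A static operator creates both $(s_1,s_2)=(+,-)$ and $(-,+)$. These configurations are degenerate, and the exchange of a gluon with frequency $2\pi T$ turns one into the other. The corresponding four-quark operator therefore shifts the masses at first order. Such operators were noted in \cite{HL,BFLM}, but their effect on the static spectrum does not seem to have been evaluated.

We fix the sign and normalization by deriving this term from the same kernel as the leading potential. At zero transverse momentum, the propagator of a quark with frequency $sp_0$ is $\Lambda_se^{-p_0z}$ for $z>0$ and $-\Lambda_{-s}e^{p_0z}$ for $z<0$, where
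\begin{equation}
 \Lambda_s=\tfrac12(\gamma_3-is\gamma_0),\qquad\Lambda_s^2=0,\qquad\{\Lambda_s,\Lambda_{-s}\}=1 .
\end{equation}
The operator $\bar\psi\Gamma\psi$ thus creates the amplitudes $\Phi_s=\Lambda_s\Gamma\Lambda_{-s}$, with equal weights for $s=\pm$. One gluon exchange, with vertices $i\gE\gamma_\mu T^a$ and propagator $\Delta_\mu$, takes $s$ to $s'$ and acts as the potential
\begin{equation}
 \Phi_s\ \mapsto\ -\gE^2\CF\sum_\mu\Delta_\mu\,\Lambda_{s'}\gamma_\mu\Phi_s\gamma_\mu\Lambda_{-s'} .
 \label{eq:kernel}
\end{equation}

For $s'=s$ we use $\Lambda_s\gamma_3\Lambda_s=\Lambda_s$, $\Lambda_s\gamma_0\Lambda_s=-is\Lambda_s$ and $\Lambda_s\gamma_i\Lambda_s=0$. The kernel becomes $-\gE^2\CF(G+D)$, in agreement with Eq.~(\ref{eq:V}).

For $s'=-s$ the propagator is $\Delta_\mu=1/4p_0^2$. The terms $\mu=0,3$ vanish, because $\gamma_0$ and $\gamma_3$ are combinations of $\Lambda_\pm$. The matrix $\Pi=\Lambda_{-s}\Lambda_s$ is a projector that commutes with $\gamma_i$ and with all the above $\Gamma$. The transverse terms are then
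\begin{equation}
 \sum_{i=1,2}\Lambda_{-s}\gamma_i\Phi_s\gamma_i\Lambda_s=\sum_{i=1,2}\gamma_i\Gamma\gamma_i\,\Pi
 =\begin{cases}+2\Phi_{-s}&(P)\\ \phantom{+}0&(V)\\ -2\Phi_{-s}&(T).\end{cases}
\end{equation}
In the last step we used $\Phi_{-s}=\Gamma\Pi$ for $\Gamma=1,\gamma_1\gamma_2$, and $\Phi_{-s}=-\Gamma\Pi$ for $\Gamma=\gamma_5,\gamma_0\gamma_3$.

The non-static exchange is thus a contact potential $\mp\gE^2\CF\,\delta^2(\rr)/2p_0^2$ for $P$ and $T$, respectively, and vanishes for $V$. Let $u_B$ and $u_X$ be the strengths of the magnetic and the mixing term, both equal to $u$ at this order. The spin-dependent shifts are
\begin{equation}
 \delta m_P=-\tfrac12u_B-u_X,\qquad\delta m_V=\tfrac12u_B,\qquad\delta m_T=-\tfrac12u_B+u_X .
 \label{eq:shifts}
\end{equation}
Hence $m_V-m_P=2u$, and $m_T=m_V$ at order $g^4$.

The equality $u_X=u_B$ can also be seen from the helicity amplitudes for massless quarks colliding along the compact direction. With Mandelstam variables $\hat s$ and $\hat t$, the attraction is proportional to $\hat s/|\hat t|$ for total spin zero and to $\hat s/|\hat t|-1$ for spin one. In the forward direction the two differ by one unit, which is $u_B$. In the backward direction, $|\hat t|=\hat s$, they equal one and zero, which is $u_X$.

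\subsection{Order $g^5$}

Corrections from the hard and magnetic scales are of relative order $g^2$. Tree-level terms proportional to $p_0^{-3}$ do not contribute either, for the following reasons. The propagator of $B$ is even in $k_3\sim k^2/p_0$. Its mixed propagators with the fields in the spin-orbit terms vanish or carry a factor $k_3$. Four-quark operators with one transverse derivative have no S-wave expectation value. We are left with three effects of relative order $\lambda$.

\emph{Wave function.} The potential $\lambda W_-$ multiplies $\psi(0)^2$ by $1+\lambda\chi$, where
\begin{equation}
 \chi=-2\sum_{N\neq0}\frac{\psi_N(0)}{\psi(0)}\,\frac{\langle\psi_N|W_-|\psi\rangle}{\hat E_N-\hat E}.
\end{equation}
The sum runs over the excited S-wave solutions of Eq.~(\ref{eq:schr}).

\emph{Mixing term.} Gluon corrections to the contact operator are scaleless, so only the scalar cloud of Eq.~(\ref{eq:P}) matters. The operator has the color structure $T_1\cdot T_2$ and reverses both $s_j$. The one-scalar components of the initial and final states therefore have opposite signs, and the color factor becomes
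\begin{equation}
 -\CF(1-P)-P\Big(\frac{\CA}2-\CF\Big)=-\CF\Big[1+\lambda\Big(2-\frac{8\CF}{\CA}\Big)\Big].
\end{equation}

\emph{Magnetic term.} We need the Wilson loop with one $B$ inserted on each line \cite{EF}. It is obtained by adding $h_jB^a$, with $h_j=\sigma_j/2p_0$, inside the bracket in Eq.~(\ref{eq:line}) and extracting the term $h_1h_2$. The self-energy gives the relative correction (\ref{eq:dG}). The other graphs give the following relative corrections, in units of $\gE^2\CA$.
\begin{enumerate}
\item The non-abelian part $\gE f^{abc}A_1^bA_2^c$ of $B$ can be joined to the cubic vertex. We set $(\mu\nu)=(12)$ in Eq.~(\ref{eq:cubic}) and use $l,k\to q/2$ under the integral. This gives $(\frac12-2)B_0$ for each line.
\item The abelian part of $B$ and an $A_3$ on the same line can be joined to the cubic vertex. Only the term $-ik_3a_\mu$ of Eq.~(\ref{eq:cubic}) survives, and it gives $\frac12B_0$ for each line.
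\item The non-abelian parts on the two lines can be joined directly, which gives $B_0$.
\item The crossed graphs follow from Eq.~(\ref{eq:crossed}) by adding $-h_1h_2(1-k_3^2/k^2)$ to $G_\eta(k)$. They give
\begin{equation}
 \int_k\frac{G_-(k)\,[1-k_3^2\,G(q-k)]-G_+(k)}{k_3^2}=-\frac1{2\pi\mE}-B_0-B_1 .
\end{equation}
\end{enumerate}
The remaining graphs contain the propagator $\langle A_iA_3\rangle$, which vanishes in Feynman gauge. The massless bubbles add up to $(\frac74-3+1+1-1)B_0=-\frac14B_0$. In coordinate space the spin-spin potential is
\begin{gather}
 V_{\sigma\sigma}=\sigma_1\sigma_2\frac{\gE^2\CF}{4p_0^2}
 \Big[(1-2\lambda)\,\delta^2(\rr)-\lambda\frac{\mE^2}{2\pi}Z(x)\Big],\\
 Z(x)=\frac\pi{8x}+\int_1^\infty\!\dd t\,K_0(tx)+\int_2^\infty\!\dd t\,\Big(\frac14-\frac1{t^2}\Big)K_0(tx).
\end{gather}
As a check, the contact term also follows from the scalar cloud. Without the sign reversal, the color factor is $-\CF(1-P)+P(\CA/2-\CF)=-\CF(1-2\lambda)$.

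With $\zeta\equiv\langle Z\rangle/\psi(0)^2$, the two strengths are
\begin{equation}
 u_B=u\,[1+\lambda(\chi-2-\zeta)],\qquad u_X=u\,[1+\lambda(\chi+2-8\CF/\CA)].
\end{equation}
Inserting them in Eq.~(\ref{eq:shifts}), we find
\begin{align}
 m_V-m_P&=u\Big[2+\lambda\Big(2\chi-\zeta-\frac{8\CF}{\CA}\Big)\Big]+\order{g^6T},
 \label{eq:VP}\\
 m_T-m_V&=u\,\lambda\Big(4+\zeta-\frac{8\CF}{\CA}\Big)+\order{g^6T}.
 \label{eq:TV}
\end{align}

\section{Numerical results}
\label{sec:num}

Eqs.~(\ref{eq:main}), (\ref{eq:VP}) and (\ref{eq:TV}) give the coefficients exactly, in terms of the solutions of Eq.~(\ref{eq:schr}). To obtain numbers we use the Rayleigh--Ritz method with at most six basis functions. This computation is small enough to be done by hand, and its inputs are listed in the Appendix. For $N_c=3$ we write
\begin{equation}
 \frac m{2\pi T}=1+b_2\,g^2+b_3\,g^3+\order{g^4}.
\end{equation}
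Table \ref{tab:res} gives the results for the lowest states of orbital angular momentum $L$.

\begin{table}[ht]
\centering
\begin{tabular}{ccclccrr}
\hline
$N_F$&$n$&$L$&channels&$\hat E$&$b_2$&$\langle W_\eta\rangle$&$b_3$\\
\hline
0&0&0&$P,V$&0.16368&0.02241&0.56&$-0.0063$\\
2&0&0&$P,V$&0.38237&0.02980&1.15&$-0.0044$\\
3&0&0&$P,V$&0.46939&0.03274&1.43&$-0.0037$\\
3&1&0&$V_0$&1.07956&0.05335&3.80&$0.0119$\\
3&0&1&$V_0$&1.62822&0.07188&7.55&$0.0366$\\
3&1&1&$P,V$&1.71594&0.07484&8.73&$0.0443$\\
\hline
\end{tabular}
\caption{Coefficients of the screening masses. $V_0$ stands for $\Gamma=\gamma_0$. The values of $\hat E$ and $b_2$ follow from \cite{thesis,proc}, and the last two columns are computed here.}
\label{tab:res}
\end{table}

Our trial functions reproduce the published eigenvalues to better than $4\times10^{-5}$. The level spacings are of order one, so the amplitude of excited states in them is below one percent. From this we estimate the error of $b_3$ to be at most about $3\times10^{-4}$. This is an estimate and not a rigorous bound. For the static $N_F=3$ ground state, removing the last basis function changes $b_3$ by less than $10^{-5}$.

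For the same state we find $\chi=2.50$ and $\zeta=1.22$, with errors of about $0.01$. The trial function gives $\psi(0)^2=0.930$, compared with $0.926$ from the value $u/2\pi T=0.002376\,g^4$ of \cite{Ce}. Using the latter and $\lambda=0.195\,g$, we obtain
\begin{equation}
 \frac{m_V-m_P}{2\pi T}=0.00475\,g^4+0.0001\,g^5,\qquad
 \frac{m_T-m_V}{2\pi T}=0.00077\,g^5 .
 \label{eq:numsplit}
\end{equation}
The $g^5$ term in $m_V-m_P$ is small because two effects nearly cancel. The one-loop potential compresses the wave function, while the one-loop corrections to the two spin interactions weaken them.

\section{Comparison with other results}
\label{sec:comp}

In \cite{lat} the continuum masses for $N_F=3$ are fitted with free $g^3$ and $g^4$ terms, where $g$ is the $\overline{\mathrm{MS}}$ coupling at the scale $2\pi T$. The fitted $g^3$ coefficients differ from ours. For example, the static pseudoscalar has $0.009(3)$. However, the fits cover only $1\lesssim g\lesssim1.5$, they omit logarithms and higher powers, and their two parameters are 99\% anticorrelated. They need not reproduce the asymptotic coefficients.

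We therefore compare the masses themselves, at $g=1$ or $T\approx100$~GeV. Table \ref{tab:lat} shows the part of each mass that the $\order{g^2}$ result leaves unexplained. The $g^3$ term has the observed sign in every channel. For the three higher levels it also has roughly the observed size. For the lowest level it explains only part of the deviation, and the rest is comparable to the $\order{g^4}$ spin terms. The close agreement for $L=1$ may be partly accidental, since these states are large and their $g^3$ terms are about half of the $g^2$ terms.

\begin{table}[ht]
\centering
\begin{tabular}{ccrl}
\hline
$n$&$L$&this work&lattice fit \cite{lat}\\
\hline
0&0&$-0.0037$&$-0.012$ ($P$), $-0.006$ ($V$)\\
1&0&$0.0119$&$\phantom{-}0.010$\\
0&1&$0.0366$&$\phantom{-}0.031$\\
1&1&$0.0443$&$\phantom{-}0.046$ ($P$), $0.06$ ($V$)\\
\hline
\end{tabular}
\caption{The quantity $m/2\pi T-1-b_2g^2$ at $g=1$. The lattice entries are sums of the central values of the $g^3$ and $g^4$ coefficients in Table II of \cite{lat}.}
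\label{tab:lat}
\end{table}

At the same coupling, the dedicated fit to the splitting in \cite{lat} gives $(m_V-m_P)/2\pi T\approx0.0066$. The earlier prediction was $0.0024$, and Eq.~(\ref{eq:numsplit}) gives about $0.0049$. The small $g^5$ term is in line with the approximate $g^4$ scaling of the data \cite{DB,proc}. The fits in \cite{proc,lat} fix the leading coefficient to $0.002376$, and should be repeated with twice this value.

The tensor channel tests the mixing term directly. Without that term, Eq.~(\ref{eq:shifts}) would give $m_T=m_P$, whereas with it $m_T=m_V$ at leading order. Simulations at lower temperatures find that the transverse vector and these tensor correlators are nearly degenerate, and that the pseudoscalar is lighter \cite{Rohrhofer}. This pattern has been interpreted as an emergent chiral-spin symmetry. Our result shows that this particular degeneracy of the masses also arises at weak coupling.

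\section{Review and outlook}
\label{sec:end}

We have extended the weak-coupling expansion of mesonic screening masses from order $g^2$ to order $g^3$, Eq.~(\ref{eq:main}). The new term consists of the one-loop potential and a recoil correction, both determined by the electric scale. We have also completed the $\order{g^4}$ spin splittings of the static ground state and computed their $\order{g^5}$ corrections, Eqs.~(\ref{eq:VP}) and (\ref{eq:TV}).

According to Eq.~(\ref{eq:US}), the magnetic scale enters both quantities at the next order. We have not computed the spin-independent $g^4$ term. It requires two-loop matching, the two-loop potential and non-perturbative input from three-dimensional gauge theory. A more immediate test would be to measure the tensor mass on the existing high-temperature ensembles, where we predict $(m_T-m_V)/(m_V-m_P)=0.16\,g+\order{g^2}$.

\appendix
\section{Variational wave functions}

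For a radial function $f$, define the moments $f_k=(2^{k+1}/k!)\int_0^\infty\dd x\,x^ke^{-2x}f(x)$. Our trial functions and their averages are
\begin{equation}
 \psi\propto e^{-x}\sum_{j=L}^5a_j\frac{(2x)^j}{j!},\qquad
 \langle f\rangle=\frac{\sum_kw_kf_k}{\sum_kw_k},\qquad
 w_k=k\sum_j\binom{k-1}{j}a_j\,a_{k-1-j}.
\end{equation}
For $a_0=1$ one has $\psi(0)^2=4/\sum_kw_k$. The elementary moments are
\begin{equation}
 (x)_k=\frac{k+1}2,\qquad\Big(\ln\frac x2+\gamma_E\Big)_k=\sum_{j=1}^k\frac1j-\ln4,\qquad
 \big(J_0(qx)\big)_k=\tau^{k+1}P_k(\tau),
\end{equation}
where $\tau=2/\sqrt{4+q^2}$ and $P_k$ is a Legendre polynomial. The last formula expresses each entry of Table \ref{tab:mom} as a single integral of elementary functions.

In practice we used the recursions that follow from partial integration,
\begin{equation}
 (xf')_k=(k+1)(f_{k+1}-f_k),\qquad
 k(\nabla^2f)_k=4\big[(k-1)f_{k-2}-(2k-1)f_{k-1}+kf_k\big].
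\end{equation}
For $K_0$ they start from $(K_0)_0=(2/\sqrt3)\ln(2+\sqrt3)$ and $3(K_0)_1=4(K_0)_0-4$. The function $R=\int_1^\infty\dd t\,K_0(tx)$ has $kR_k=\pi-\sum_{j=0}^{k-1}(K_0)_j$, and the other $t$-integrals are treated in the same way. Finally, $Y=(1-\nabla^2)^{-1}R-(1-\nabla^2)^{-2}R$ follows from the decaying solutions of the second recursion.

Table \ref{tab:a} lists the coefficients $a_j$. Its last row is the first-order response of the static $N_F=3$ ground state to $\lambda W_-$, from which $\chi=-\dd\ln\sum_kw_k/\dd\lambda$.

\begin{table}[ht]
\centering
\begin{tabular}{rrrrr}
\hline
$k$&$(K_0)_k$&$(W_e)_k$&$(W_o)_k$&$Z_k$\\
\hline
1&0.694256&0.49804&$-0.49117$&2.6209\\
2&0.374717&1.54067&$-0.40399$&0.8925\\
3&0.215589&2.78348&$-0.27407$&0.4549\\
4&0.128323&4.09567&$-0.17253$&0.2831\\
5&0.078014&5.43595&$-0.10359$&0.1996\\
6&0.048120&6.78885&$-0.05964$&0.1529\\
7&0.029995&8.14797&$-0.03273$&0.1240\\
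8&0.018847&9.51043&$-0.01682$&0.1047\\
9&0.011917&10.87490&$-0.00774$&0.0910\\
10&0.007574&12.24068&$-0.00278$&0.0807\\
11&0.004834&13.60739&$-0.00024$&0.0726\\
\hline
\end{tabular}
\caption{Moments of the potentials.}
\label{tab:mom}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{crrrrrr}
\hline
$(N_F,n,L)$&$a_0$&$a_1$&$a_2$&$a_3$&$a_4$&$a_5$\\
\hline
$(0,0,0)$&1&0.44957&$-0.12869$&0.03832&$-0.01110$&0.00161\\
$(2,0,0)$&1&0.46202&$-0.04636$&0.02745&$-0.01035$&0.00152\\
$(3,0,0)$&1&0.46634&$-0.01821$&0.02783&$-0.00984$&0.00136\\
$(3,1,0)$&1&0.50322&0.18421&0.04324&0&0\\
$(3,0,1)$&0&1&0.90446&0.37471&0.09812&0.04112\\
$(3,1,1)$&0&1&0.85678&0.76474&0.06603&0.11726\\
\hline
$\dd a_j/\dd\lambda$&0&0.0793&$-0.1944$&$-0.2796$&$-0.0076$&0.0019\\
\hline
\end{tabular}
\caption{Coefficients of the trial functions.}
\label{tab:a}
\end{table}

\clearpage
\end{document}
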